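\documentclass[letterpaper,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Fs}{F_{\mathrm{sharp}}}
\newcommand{\Fl}{F_{\mathrm{lin}}}

\begin{document}
\title{Sharp Singleton-like Bounds for General $(r,\delta)$-Quantum Locally Recoverable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the dimension of $(r,\delta)$-quantum locally recoverable codes (qLRCs) that may be impure, need not be stabilizer codes, and may have overlapping recovery blocks. By selecting two correctable erasure sets jointly, we obtain a bound for all lengths that strictly improves the asymptotic tradeoff of Ma and Shi wherever that tradeoff is positive. Above an explicit length threshold, we prove that the disjoint-block bound of Guruswami, Kshirsagar, and Trivedi holds for arbitrary overlaps. A matching construction gives the exact maximum dimension over large alphabets at every such length divisible by $r+\delta-1$. For all $r\ge\delta\ge2$, this determines the optimal rate on the first half of the range of relative distances allowed by the Ma--Shi bound. Codes of dimension at least $q^2$ obtained from dual-containing classical LRCs need no threshold, but general codes do: we construct low-rate codes with overlapping blocks that outperform all codes with disjoint blocks. These codes also show that the largest asymptotic relative distance is $\frac12-\frac\alpha4+O(\alpha^{5/4})$, where $\alpha=(\delta-1)/(r+\delta-1)$.
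\end{abstract}
\begin{IEEEkeywords}
Quantum locally recoverable codes, Singleton-like bounds, Overlapping recovery blocks, Matroid union.
\end{IEEEkeywords}

\section{Introduction}
A locally recoverable code (LRC) repairs a few lost symbols by reading a small group of surviving ones~\cite{GHSY,PKLK}. In a quantum memory, such a repair has to undo both bit and phase errors, so every recovery block carries two kinds of redundancy. A basic question is how much dimension this costs at a given length and distance.

Quantum LRCs were defined by Golowich and Guruswami~\cite{GG}, and the multiple-erasure model considered here is due to Galindo et al.~\cite{GHMM}. Impure codes can violate the bounds that hold for pure codes~\cite{GHMMimpure}. Further impure families have since been obtained from monomial-Cartesian codes~\cite{LLLL}, optimal classical LRCs~\cite{ZC}, and products of curves~\cite{GGHM}.

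The known multiple-erasure bounds cover different classes of codes. Those of~\cite{GHMM,SB} constrain the quantum distance only under purity. Guruswami, Kshirsagar, and Trivedi (GKT) allow impurity but require the blocks to form an equal-sized partition~\cite{GKT}, and several special families meet their bound~\cite{LLLL,GGHM}. Ma and Shi~\cite{MS} extended the general single-erasure bound of~\cite{GG} to all $(r,\delta)$-qLRCs. To our knowledge, theirs is the best bound without structural assumptions. It exceeds the GKT bound by an amount linear in the length. For example, at bounded distance the two bounds allow rates $(1-\alpha)^2$ and $1-2\alpha$, where $\alpha=(\delta-1)/(r+\delta-1)$. This leaves open whether overlapping blocks can improve the rate--distance tradeoff.

We show that the answer depends on the distance. Write $t=\delta-1$, $b=r+t$, and $D=d-1$. Our main result, Theorem~\ref{thm:main}, states that every $((n,q^k,d))_q$ $(r,\delta)$-qLRC with $k>0$ satisfies
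\begin{equation}\label{eq:intro}
 k\le n-2D-2t\left\lfloor\frac{n-D-t\lceil D/r\rceil}{b}\right\rfloor
 \qquad\text{whenever}\qquad n\ge\frac{2(r+b)D}{r}+9b .
\end{equation}
For $b\mid n$ this is the GKT expression, and a matching construction yields the exact optimum over large alphabets. A second bound, valid at every length, improves the Ma--Shi tradeoff in the remaining range as well. Like the arguments of~\cite{GG,BGL,MS}, our proofs exhibit two disjoint correctable sets. Those works fix one set before choosing the other. We choose both at once by matroid union, and show that the blocks either separate into two families of controlled size or overlap enough to supply additional local recoveries. Finally, for small $\alpha$ we construct overlapping codes that exceed the GKT expression at low rates, so some condition on the length in~\eqref{eq:intro} is unavoidable.

Section~\ref{sec:prelim} fixes the model and notation. Section~\ref{sec:bounds} proves the upper bounds, and Section~\ref{sec:comparison} relates them to earlier ones. Section~\ref{sec:constructions} gives the attaining codes and the overlapping family.

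\section{Preliminaries}\label{sec:prelim}
\subsection{Erasures and Local Recovery}
Write $[n]=\{1,\ldots,n\}$, $A^c=[n]\setminus A$, and $u^+=\max\{u,0\}$. The indicator function of $A$ is $\mathbf 1_A$. For a function $f$ on $[n]$, we write $f(A)$ or $\sum_A f$ for $\sum_{v\in A}f(v)$, and $\sum f$ for $f([n])$.

A quantum code is a subspace $Q\subseteq(\mathbb C^q)^{\otimes n}$, and $k=\log_q\dim Q$ need not be an integer. The code is \textit{nontrivial} if $k>0$. A set $A$ is \textit{correctable} if one quantum channel maps $\operatorname{Tr}_A\omega$ to $\omega$ for every state $\omega$ supported on $Q$. The distance is at least $d$ if all sets of size at most $d-1$ are correctable.

\begin{definition}[$(r,\delta)$-qLRC~\cite{GHMM,MS}]\label{def:qlrc}
Let $r\ge1$ and $\delta\ge2$. The code $Q$ is an \textit{$(r,\delta)$-qLRC} if $[n]$ is covered by designated \textit{recovery blocks} $\Gamma$ of size at most $r+\delta-1$ with the following property. For every $E\subseteq\Gamma$ with $|E|\le\delta-1$, some channel $\operatorname{Rec}_{\Gamma,E}$ from the registers $\Gamma\setminus E$ to the registers $\Gamma$ satisfies
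\begin{equation}\label{eq:local}
 (\operatorname{Rec}_{\Gamma,E}\otimes\operatorname{id}_{\Gamma^c})(\operatorname{Tr}_E\omega)=\omega
\end{equation}
for all states $\omega$ supported on $Q$.
\end{definition}

\begin{lemma}[Two correctable sets~\cite{BGL}; see also~\cite{GG,MS}]\label{lem:two}
If $A_1$ and $A_2$ are disjoint and correctable, then $k\le n-|A_1|-|A_2|$.
\end{lemma}

Every nontrivial $(r,\delta)$-qLRC has $r\ge\delta$ and distance at least $\delta$~\cite[Section~III]{MS}. We therefore assume $r\ge\delta$ and $d\ge\delta$ throughout, and put
\[
 t=\delta-1,\qquad b=r+t,\qquad D=d-1,\qquad D_0=D-t,
\]
\[
 \alpha=\frac tb<\frac12,\qquad \beta=1-2\alpha,\qquad
 \kappa=\frac{r-t}{r},\qquad \gamma=\alpha\kappa .
\]
These constants satisfy
\begin{equation}\label{eq:constants}
 \kappa(1-\alpha)=\beta,\qquad \kappa=\beta+\gamma,\qquad
 \kappa\beta=\beta-\gamma,\qquad \kappa t=\gamma b,\qquad
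 0<\gamma\le\min\{\alpha,\beta\}.
\end{equation}
For a nontrivial code, Lemma~\ref{lem:two} gives $n>2D$ and the quantum Singleton bound $k\le n-2D$.

\subsection{Stabilizer Codes}
A subspace $L\subseteq\mathbb F_\ell^{2n}$ contained in its symplectic dual $L^\perp$ defines a code of dimension $\ell^{k_L}$ on $n$ qudits of dimension $\ell$, where $k_L=n-\dim L$. Let $L[V]$ denote the vectors of $L$ supported in $V$. The set $V$ is correctable exactly when $L^\perp[V]=L[V]$; see~\cite{KKKS,GHMM}. Define
\[
 \Lambda_L(V)=n-2|V|+\dim L[V]-\dim L[V^c].
\]
This quantity is additive over tensor products of codes. The projection of $L$ onto $V$ has dimension $\dim L-\dim L[V^c]$, and its symplectic dual is $L^\perp[V]$. Hence
\begin{equation}\label{eq:defect}
 \dim L^\perp[V]-\dim L[V]=k_L-\Lambda_L(V).
\end{equation}

\section{Bounds with Arbitrarily Overlapping Recovery Blocks}\label{sec:bounds}
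In this section, $Q$ is any nontrivial $(r,\delta)$-qLRC of length $n$ and distance at least $d$.

\subsection{Selecting Two Erasure Sets Jointly}
Ordering the blocks and counting their new coordinates is a standard device~\cite{GHSY,PKLK,GG,MS}. We use two such orderings simultaneously.

\begin{definition}[Recovery order]
A \textit{recovery order} is a partition of $[n]$ into nonempty \textit{cells} $U_1,\ldots,U_m$ such that $U_i=\Gamma_i\setminus(U_1\cup\cdots\cup U_{i-1})$ for some recovery blocks $\Gamma_i$. Its \textit{prefixes} are the sets $U_1\cup\cdots\cup U_j$ with $0\le j\le m$, each taken together with its cells. A function $x:[n]\to[0,1]$ is \textit{admissible} if some prefix $X$ of some recovery order satisfies
\begin{equation}\label{eq:admissible}
 x(U)\le t\quad\text{for every cell }U\subseteq X,\qquad x(X^c)\le D.
\end{equation}
\end{definition}

Every union of recovery blocks, including the empty one, is a prefix of some recovery order. For a prefix $X$ and $T\subseteq[n]$, let
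\[
 \rho_X(T)=\sum_{\text{cells }U\subseteq X}\min\{t,|T\cap U|\},\qquad
 \hat\rho_X(T)=\rho_X(T)+\min\{D,|T\setminus X|\}.
\]
Both are rank functions of partition matroids, and so are monotone and submodular.

\begin{lemma}[Joint selection]\label{lem:joint}
If $X_1$ and $X_2$ are prefixes of two recovery orders, then
\begin{equation}\label{eq:minmax}
 k\le\max_{T\subseteq[n]}\bigl\{|T|-\hat\rho_{X_1}(T)-\hat\rho_{X_2}(T)\bigr\}.
\end{equation}
Consequently, any two admissible functions $x,y$ satisfy
\begin{equation}\label{eq:fractional}
 k\le\Bigl\lfloor\sum(1-x-y)^+\Bigr\rfloor .
\end{equation}
\end{lemma}
\begin{proof}
Let $X=U_1\cup\cdots\cup U_j$, and let $A$ be independent for $\hat\rho_X$, so that $\mathbf 1_A$ satisfies~\eqref{eq:admissible}. We claim that $A$ is correctable. Suppose that $i\le j$ and that the erasures in $U_1,\ldots,U_{i-1}$ have been repaired. The erasures left in $\Gamma_i$ form the set $A\cap U_i$, of size at most $t$. Tracing out the remaining erasures outside $\Gamma_i$ in~\eqref{eq:local} shows that $\operatorname{Rec}_{\Gamma_i,A\cap U_i}$ repairs this set. After $j$ steps, at most $D$ erasures remain, and the distance corrects them.

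By the matroid union theorem~\cite[Chapter~42]{Schrijver}, the largest size of $A_1\cup A_2$ with $A_i$ independent for $\hat\rho_{X_i}$ is
\[
 \min_{T\subseteq[n]}\bigl\{n-|T|+\hat\rho_{X_1}(T)+\hat\rho_{X_2}(T)\bigr\}.
\]
The sets $A_i$ may be taken disjoint, so Lemma~\ref{lem:two} gives~\eqref{eq:minmax}. If $x,y$ are admissible with prefixes $X_1,X_2$, then $x(T)\le\hat\rho_{X_1}(T)$ and $y(T)\le\hat\rho_{X_2}(T)$. The maximum in~\eqref{eq:minmax} is therefore an integer not exceeding $\sum(1-x-y)^+$.
\end{proof}

\subsection{A Dimension Bound for All Lengths}
A \textit{ramp} on a recovery order is a function that takes a constant value in $[0,1]$ on one cell, equals $0$ on all earlier cells, and equals $1$ on all later cells. The ramps on an order form a continuous, pointwise increasing path from the function $0$ to the function $1$. In particular, every number in $[0,n]$ is the sum of exactly one ramp.

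Weight $\alpha$ on every coordinate respects the capacity $t$ of each cell. The next lemma also records the gain when small cells allow this weight to be doubled on certain sets $C$ and $C'$.

\begin{lemma}[Weighted selection]\label{lem:weighted}
Let $\mathcal U,\mathcal W$ be recovery orders, and let $C,C'\subseteq[n]$ be disjoint sets with
\[
 |U|+|U\cap C|\le b,\qquad |W|+|W\cap C'|\le b
\]
for all cells $U$ of $\mathcal U$ and $W$ of $\mathcal W$. Let $\tau\in\{1-\alpha,1\}$, let $\theta$ be the ramp on $\mathcal U$ with $\sum\theta=D_0/\tau$, and set
\[
 \mu=(1-\theta)(1-\alpha-\alpha\mathbf 1_C)+(1-\tau)\theta .
\]
Then there is a ramp $\eta$ on $\mathcal W$ with $\sum\eta\mu=D_0$ and
\begin{equation}\label{eq:weighted}
 k\le\Bigl\lfloor\beta\Bigl(n-\frac{D_0}\tau\Bigr)-\kappa D_0
 -\gamma\sum_C(1-\theta)-\gamma\sum_{C'}(1-\theta)(1-\eta)
 +\kappa(1-\tau)\sum\theta\eta\Bigr\rfloor .
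\end{equation}
\end{lemma}
\begin{proof}
The ramp $\theta$ exists because $D_0/\tau\le2D<n$. Put $f=\alpha(1+\mathbf 1_C)$ and $f'=\alpha(1+\mathbf 1_{C'})$. These functions take values in $[0,1]$, and their sums over the cells of $\mathcal U$ and $\mathcal W$, respectively, are at most $t$. Define
\[
 x=(1-\theta)f+\tau\theta=1-\mu .
\]
Let $U$ be the distinguished cell of $\theta$ and $X$ the prefix preceding it. Then $x=f$ on $X$, and $x(X^c)\le f(U)+\tau\sum\theta\le t+D_0=D$. Thus $x$ is admissible.

If $\sum\mu\le D_0$, then $\mu$ is admissible with the empty prefix, and~\eqref{eq:fractional} gives $k\le0$, a contradiction. By continuity, some ramp $\eta$ on $\mathcal W$ therefore has $\sum\eta\mu=D_0$. The argument used for $x$ shows that $y=(1-\eta)f'+\eta\mu$ is admissible.

We have $1-x-y=(1-\eta)(\mu-f')$. Using $1-\tau\le f'$ and~\eqref{eq:constants}, we obtain
\begin{align*}
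 (\mu-f')^+&\le(1-\theta)(\beta-\alpha\mathbf 1_{C\cup C'})^+
 \le(1-\theta)(\beta-\gamma\mathbf 1_C-\gamma\mathbf 1_{C'}),\\
 \kappa\mu&=(1-\theta)(\beta-\gamma\mathbf 1_C)+\kappa(1-\tau)\theta .
\end{align*}
Multiply the first line by $1-\eta$ and the second by $\eta$, and add them. This gives
\[
 (1-x-y)^++\kappa\eta\mu\le(1-\theta)(\beta-\gamma\mathbf 1_C)
 -\gamma(1-\theta)(1-\eta)\mathbf 1_{C'}+\kappa(1-\tau)\theta\eta .
\]
Summing over $[n]$ and applying~\eqref{eq:fractional} proves~\eqref{eq:weighted}.
\end{proof}

\begin{theorem}[Bound for all lengths]\label{thm:linear}
Every nontrivial $(r,\delta)$-qLRC of length $n$ and distance at least $d\ge\delta$ satisfies
\begin{equation}\label{eq:linear}
 k\le\Fl:=\left\lfloor\frac{r-\delta+1}{r+\delta-1}
 \left(n-\frac{(2r+\delta-1)(d-\delta)}{r}\right)\right\rfloor .
\end{equation}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:weighted} to any two orders with $\tau=1$ and $C=C'=\varnothing$. The result is $k\le\lfloor\beta n-(\beta+\kappa)D_0\rfloor$, which is~\eqref{eq:linear}.
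\end{proof}

\subsection{A Sharp Bound Above a Length Threshold}
Define
\begin{equation}\label{eq:defM}
 M=\left\lfloor\frac{n-D-t\lceil D/r\rceil}{b}\right\rfloor,\qquad
 \Fs=n-2D-2tM,\qquad n_0=\frac{2(r+b)D}{r}+9b .
\end{equation}
We call the recovery blocks \textit{separable} if $[n]=Y_1\cup Y_2$, where each $Y_i$ is a union of recovery blocks with $|Y_i|\le Mb+t$. The sets $Y_1$ and $Y_2$ may intersect. We treat the separable and nonseparable cases in turn.

The separable case requires exact rounding. For $u\in\mathbb Z$, let
\[
 \varphi(u)=t\lfloor u/b\rfloor+\min\{t,\,u\bmod b\}.
\]
Both $\varphi(u)$ and $u-\varphi(u)$ are nondecreasing. Moreover, for all integers $u,v,j$,
\begin{align}
 \varphi(u+v)&\le\varphi(u)+\varphi(v),\label{eq:subadd}\\
 \varphi(jb+t-u)&=(j+1)t-\varphi(u),\label{eq:reflect}\\
 \varphi(u)+\varphi(u-t)&\le u\qquad\text{if }u\ge0.\label{eq:residues}
\end{align}
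Since $\varphi(u+b)=\varphi(u)+t$, it suffices to check~\eqref{eq:subadd} for $0\le v\le u<b$. It is clear if $u+v<b$. Otherwise $u\ge b/2>t$, and $\varphi(u+v)=t+\varphi(u+v-b)\le\varphi(u)+\varphi(v)$. Identity~\eqref{eq:reflect} is checked directly on $0\le u\le t$ and on $t\le u\le b$. The two terms in~\eqref{eq:residues} count the integers in $[1,u]$ whose residues modulo $b$ lie in $[1,t]$ and in $[t+1,2t]$, respectively, and these classes are disjoint.

Cells have size at most $b$, so~\eqref{eq:subadd} also gives
\begin{equation}\label{eq:rank}
 \rho_X(T)=\sum_{U\subseteq X}\varphi(|T\cap U|)\ge\varphi(|T\cap X|).
\end{equation}

\begin{lemma}[Separable blocks]\label{lem:separable}
If $M\ge1$ and the recovery blocks are separable, then $k\le\Fs$.
\end{lemma}
\begin{proof}
Put $P=n-Mb$ and $z=\lceil D/r\rceil$. We have $P\ge D+tz$ and $\varphi(D+tz)\le\varphi(bz)=tz$, so
\begin{equation}\label{eq:P}
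 \varphi(P)\le P-D .
\end{equation}
Choose two recovery orders having $Y_1$ and $Y_2$, respectively, as prefixes. Note that $\varphi(Mb-r)=Mt$.

\emph{Choice of the prefixes.}
Let $X_2$ be the shortest prefix of the second order that contains $Y_2$ and has size at least $Mb-r$. Then $|X_2|\le Mb+t$. For a prefix $X$ of the first order, define the supermodular function
\[
 \Phi_X(T)=|T|-\rho_X(T)-\rho_{X_2}(T).
\]
Let $X_1$ be the shortest prefix of the first order such that
\begin{equation}\label{eq:X1}
 Y_1\subseteq X_1,\qquad |X_1|\ge Mb-r,\qquad \max_T\Phi_{X_1}(T)\le n-2Mt .
\end{equation}
Such a prefix exists because $[n]$ qualifies. Indeed, let $|T|=n-u$. Since $n\ge Mb-r+t$, equations~\eqref{eq:rank} and~\eqref{eq:reflect} give $\rho_{[n]}(T)\ge Mt-\varphi(u-t)$ and $\rho_{X_2}(T)\ge Mt-\varphi(u)$. Now~\eqref{eq:residues} yields $\Phi_{[n]}(T)\le n-2Mt$.

Write $N_i=X_i^c$. These two sets are disjoint, with $|N_i|\le P+r$ and $|N_2|\ge P-t$.

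\emph{Restriction of the test sets.}
We claim that there is a set $T^*\supseteq N_2$ such that
\begin{equation}\label{eq:Tstar}
 |T^*\cap X_1|\le Mb+t,\qquad
 \Phi_{X_1}(T\cap T^*)\ge\Phi_{X_1}(T)\quad\text{for all }T.
\end{equation}
If $|X_1|\le Mb+t$, take $T^*=[n]$. Otherwise the prefix $X$ immediately preceding $X_1$ satisfies the first two conditions in~\eqref{eq:X1}, so it violates the third. Let $T^*$ be a maximizer of $\Phi_X$ of largest size. Adding a coordinate of $N_2$ never decreases $\Phi_X$, so $N_2\subseteq T^*$. Also,
\[
 \rho_{X_2}(T^*)+n-|T^*|\ge\rho_{X_2}([n])\ge Mt .
\]
Together with $\Phi_X(T^*)>n-2Mt$, this gives $\rho_X(T^*)<Mt$. By~\eqref{eq:rank}, $|T^*\cap X|<Mb-r$, and hence $|T^*\cap X_1|<Mb+t$. Supermodularity gives
\[
 \Phi_X(T\cap T^*)\ge\Phi_X(T)+\Phi_X(T^*)-\Phi_X(T\cup T^*)\ge\Phi_X(T).
\]
Since $\Phi_X-\Phi_{X_1}$ is nondecreasing in $T$, the claim follows.

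\emph{Evaluation of the maximum.}
By~\eqref{eq:minmax}, it remains to show that
\[
 \Psi(T):=\Phi_{X_1}(T)-\min\{D,|T\cap N_1|\}-\min\{D,|T\cap N_2|\}\le\Fs
\]
for all $T$. By~\eqref{eq:Tstar}, we may assume $T\subseteq T^*$. If $|T\cap N_i|\le D$, deleting $T\cap N_i$ from $T$ does not decrease $\Psi$. We may thus assume that each $T\cap N_i$ is empty or has more than $D$ elements. If both are nonempty, then~\eqref{eq:X1} gives $\Psi(T)\le n-2Mt-2D=\Fs$.

Suppose that $T\cap N_i\ne\varnothing=T\cap N_j$, where $\{i,j\}=\{1,2\}$. Then $T\subseteq T^*\cap X_j$, so $|T|=Mb+t-u$ for some $u\ge0$, and $|T\cap X_i|\ge|T|-r-P$. By~\eqref{eq:rank}, \eqref{eq:subadd}, and~\eqref{eq:reflect},
\[
 \rho_{X_j}(T)\ge(M+1)t-\varphi(u),\qquad
 \rho_{X_i}(T)\ge Mt-\varphi(u-t)-\varphi(P).
\]
Equations~\eqref{eq:residues} and~\eqref{eq:P} now give $\Psi(T)\le Mb-2Mt+\varphi(P)-D\le\Fs$.

Finally, suppose that both intersections are empty. Then $T$ and $N_2$ are disjoint subsets of $T^*\cap X_1$, so $|T|=Mb+2t-P-u$ for some $u\ge0$. As before, each $\rho_{X_i}(T)$ is at least $(M+1)t-\varphi(u-t)-\varphi(P)$. Since $2\varphi(u-t)\le u$ by~\eqref{eq:residues}, we obtain $\Psi(T)\le Mb-P-2Mt+2\varphi(P)\le\Fs$.
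\end{proof}

Nonseparable blocks must overlap substantially. The next proof turns these overlaps into the sets $C$ and $C'$ of Lemma~\ref{lem:weighted}.

\begin{lemma}[Nonseparable blocks]\label{lem:nonseparable}
If $M\ge1$ and the recovery blocks are not separable, then
\[
 k\le\beta n-2\kappa D+\frac\gamma2(n_0-n).
\]
\end{lemma}
\begin{proof}
Put $a=D_0/(1-\alpha)$ and $p=bD/r+b$. The definition of $M$ and the assumption $M\ge1$ give $a\le p\le n$ and $n-p\le Mb+t$.

\emph{The first order.}
Construct $\mathcal U$ by always choosing a block with the smallest positive number of uncovered coordinates. Call a prefix \textit{closed} if every block not contained in it meets it in at most $b/2$ coordinates. The empty prefix is closed. The cell following a prefix that is not closed has size less than $b/2$.

Let $X$ be the longest closed prefix of size at most $n-p$, and let $X'$ be the shortest prefix of size greater than $n-p$. No prefix strictly between them is closed. Hence $X'\setminus X$ consists of one cell followed by cells of size less than $b/2$. Let $C$ be the union of the latter cells, which may be empty.

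\emph{The second order.}
Construct $\mathcal W$ by first choosing blocks that contain an uncovered coordinate of $X^c$, until $X^c$ is covered. Denote the resulting prefix by $Y$, and complete the order arbitrarily. Since $X\cup Y=[n]$, nonseparability forces $|Y|>n-p$. Since $X$ is closed, every cell $W\subseteq Y$ has $|W\cap X|\le b/2$. Form $C'$ by taking $(|W\cap X|-|W\setminus X|)^+$ coordinates of $W\cap X$ from each such cell. Then
\[
 |W|+|W\cap C'|=\max\{|W|,2|W\cap X|\}\le b .
\]
As $C'\subseteq X$ and $C\subseteq X^c$, the hypotheses of Lemma~\ref{lem:weighted} hold.

\emph{Two estimates.}
Define $\psi$ by $k=\beta n-2\kappa D_0+\gamma\psi$. Apply Lemma~\ref{lem:weighted} with $\tau=1-\alpha$, so that $\sum\theta=a$. Every prefix $Z$ of $\mathcal U$ has $\sum_Z(1-\theta)=\min\{|Z|,n-a\}$. In particular, $\theta=0$ on $X$. Writing
\[
 c=\sum_C(1-\theta),\qquad c'=\sum_{C'}(1-\eta),\qquad w=\sum\theta\eta,
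\]
and using $\beta a=\kappa D_0$, we obtain
\begin{equation}\label{eq:psi1}
 \psi\le w-c-c'.
\end{equation}
Taking $Z=X'$ shows that
\begin{equation}\label{eq:sizeX}
 |X|+b+c\ge n-p .
\end{equation}
Apply the lemma a second time, with $\tau=1$. Its ramp on $\mathcal U$ is pointwise at most $\theta$, so $k\le\beta(n-D_0)-\kappa D_0-\gamma c$. Equivalently,
\begin{equation}\label{eq:psi2}
 \psi\le D_0-c .
\end{equation}
Below, $\theta$, $\mu$, and $\eta$ refer to the first application.

\emph{A lower bound on $c'$.}
We claim that
\begin{equation}\label{eq:XY}
 \sum_{X\cap Y}(1-\eta)\ge|X|-p+\frac{\alpha w}{1-\alpha}.
\end{equation}
If $\eta$ vanishes on $Y$, then $w=0$, since $\theta$ is supported in $X^c\subseteq Y$. The left side is then $|X|+|Y|-n>|X|-p$. Otherwise $\eta=1$ outside $Y$, and the left side equals $|X|-\eta(X)$. We have $\mu=1-\alpha$ on $X$ and $\mu\ge\alpha\theta$ on $X^c$, so $D_0=\sum\eta\mu\ge(1-\alpha)\eta(X)+\alpha w$. Together with $a\le p$, this proves~\eqref{eq:XY}.

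Since $\eta$ is constant on the cells of $\mathcal W$ and $\eta(X^c)\ge w$,
\[
 c'\ge\sum_{X\cap Y}(1-\eta)-\sum_{X^c}(1-\eta)
 \ge2|X|-n-p+w+\frac{\alpha w}{1-\alpha}.
\]

\emph{Combining the estimates.}
Set $G=3p+2b-n$. The last inequality, \eqref{eq:psi1}, and~\eqref{eq:sizeX} give
\[
 (1-\alpha)\psi+\alpha w\le(1-\alpha)(G+c).
\]
By~\eqref{eq:psi1}, also $w\ge\psi+c$, and hence $\psi\le(1-\alpha)G+\beta c$. Add $\beta$ times~\eqref{eq:psi2} and divide by $1+\beta=2(1-\alpha)$ to get $\psi\le(G+\kappa D_0)/2$. Since $2\kappa t=2\gamma b$,
\[
 k\le\beta n-2\kappa D+\frac\gamma2(3p+6b+\kappa D-n).
\]
Finally, $3p+6b+\kappa D=n_0$.
\end{proof}

\begin{theorem}[Sharp Singleton-like bound for arbitrary overlaps]\label{thm:main}
Let $Q$ be a nontrivial $(r,\delta)$-qLRC of length $n$ and distance at least $d\ge\delta$. With the notation~\eqref{eq:defM},
\begin{equation}\label{eq:main}
 k\le\Fs+\frac\gamma2(n_0-n)^+ .
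\end{equation}
In particular, $k\le\Fs$ whenever $n\ge n_0$.
\end{theorem}
\begin{proof}
For $M\le0$, this follows from the quantum Singleton bound. For $M\ge1$, apply Lemma~\ref{lem:separable} or Lemma~\ref{lem:nonseparable}. In the latter case, note that $M\le n/b-D/r$ implies $\beta n-2\kappa D\le\Fs$.
\end{proof}

\begin{corollary}[Asymptotic tradeoff]\label{cor:asymptotic}
Fix $r,\delta$, and let $\Delta_*=r/(2r+\delta-1)$. Every sequence of nontrivial $(r,\delta)$-qLRCs over arbitrary alphabets with $n\to\infty$, $k/n\to R$, and $d/n\to\Delta$ satisfies
\begin{equation}\label{eq:asymptotic}
 R\le\beta-2\kappa\Delta+\gamma\min\Bigl\{\Delta,\Bigl(\frac{\Delta}{\Delta_*}-\frac12\Bigr)^+\Bigr\}.
\end{equation}
\end{corollary}
\begin{proof}
We have $\Fs/n\to\beta-2\kappa\Delta$, $n_0/n\to2\Delta/\Delta_*$, and $\Fl/n\to\beta-2\kappa\Delta+\gamma\Delta$. Now use Theorems~\ref{thm:linear} and~\ref{thm:main}.
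\end{proof}

\subsection{Dual-Containing Constructions at All Lengths}
A linear code is a classical $(r,\delta)$-LRC if its coordinates are covered by blocks of size at most $b$ in which any $t$ or fewer symbols are determined by the others. For quantum codes built from such a code, the bound of~\cite{GHMM} involves the classical distance. The following bound involves the quantum distance and assumes neither purity nor a partition. Its proof uses the nullity function of the code, as in the matroid treatment of classical LRCs~\cite{WFEH}.

\begin{proposition}[Dual-containing codes]\label{prop:dual}
Let $Q$ be the stabilizer code of a Euclidean or Hermitian dual-containing classical $(r,\delta)$-LRC $\mathcal C$. If $k\ge2$ and $Q$ has distance at least $d$, then $k\le\Fs$.
\end{proposition}
\begin{proof}
We may assume $M\ge1$. Let $\mathcal C^\perp\subseteq\mathcal C$ be the relevant dual, and put $\nu(T)=\dim\mathcal C^\perp[T]=|T|-\dim\mathcal C|_T$. A set $V$ is correctable if and only if $\mathcal C[V]\subseteq\mathcal C^\perp$. In that case~\eqref{eq:defect} reads
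\begin{equation}\label{eq:nullity}
 k=n-2|V|+2\nu(V)-2\nu(V^c).
\end{equation}

Let $\nu_j$ be the maximum of $\nu$ over sets of size $j$. It is nondecreasing in $j$, and $\nu_{j+b}\ge\nu_j+t$ for $j+b\le n$. Indeed, let $T$ attain $\nu_j$. If some block has at least $t$ coordinates outside $T$, adjoining it raises $\nu$ by at least $t$. Otherwise the symbols in $T$ determine all others, and adjoining any $t$ new coordinates raises $\nu$ by $t$.

Put $z=\lceil D/r\rceil$ and $e=\min\{D+tz,\lfloor n/2\rfloor\}$. Choose $A$ of size $e$ with $\nu(A^c)=\nu_{n-e}$. Then
\[
 \nu(A^c)\ge tM,\qquad \nu(A^c)\ge\nu(A)+t\lfloor(n-2e)/b\rfloor .
\]
If $\dim\mathcal C|_A\ge D$, some $V\subseteq A$ has $|V|=D$ and $\nu(V)=0$, and~\eqref{eq:nullity} gives $k\le\Fs$.

Otherwise, let $V\subseteq A$ be an information set of $\mathcal C|_A$, so that $|V|<D$. For each $v\in A\setminus V$, some word of $\mathcal C^\perp$ is supported in $V\cup\{v\}$ and is nonzero at $v$. Hence $\mathcal C[A]\subseteq\mathcal C[V]+\mathcal C^\perp=\mathcal C^\perp$, and $A$ is correctable. By~\eqref{eq:nullity},
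\[
 k\le n-2e-2t\lfloor(n-2e)/b\rfloor .
\]
Since $k\ge2$, we must have $e=D+tz\le bz$. The floor is then at least $M-z$, which gives $k\le\Fs$.
\end{proof}

\section{Comparison with Existing Bounds}\label{sec:comparison}
\subsection{The General Bound of Ma and Shi}
The optimized general bound of~\cite[Section~III]{MS} is
\[
 k\le F_*=\min_{j}\left\{n-2D-j-t\left\lfloor\frac{n-2D-j}{b}\right\rfloor\right\},
\]
where $j$ ranges over the integers from $0$ to $t\lfloor(n-D)/b\rfloor$. For $\delta=2$, it equals the expression of~\cite{GG}, whose model requires only one designated coordinate of each block to be recoverable. All comparisons here concern the model of Definition~\ref{def:qlrc}.

\begin{proposition}[Size of the improvement]\label{prop:gap}
Let $H=n-D/\Delta_*$. Then
\[
 F_*-\Fl>\alpha^2H-2t,\qquad F_*-\Fs>\alpha^2H+\gamma D-3t .
\]
\end{proposition}
\begin{proof}
Removing the floors gives
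\[
 F_*\ge(1-\alpha)\bigl(n-2D-\alpha(n-D)\bigr)=(1-\alpha)^2H=(\beta+\alpha^2)H .
\]
On the other hand, $\Fl\le\beta H+(\beta+\kappa)t<\beta H+2t$. From $M>n/b-D/r-\alpha-1$, we get $\Fs<\beta n-2\kappa D+3t=\beta H-\gamma D+3t$.
\end{proof}

The Ma--Shi tradeoff is $R\le(1-\alpha)^2(1-\Delta/\Delta_*)$. Theorem~\ref{thm:linear} lowers the factor $(1-\alpha)^2$ to $1-2\alpha$, a strict improvement for every $\Delta<\Delta_*$. For $\Delta\le\Delta_*/2$, Theorem~\ref{thm:main} removes a further $\gamma\Delta$. Table~\ref{tab:values} evaluates the formulas at some finite lengths. The optimum in its first three rows comes from Theorem~\ref{thm:attain}. In the last row, $k\le2$ was proved in~\cite{MS} for linear stabilizer codes, together with an attaining code; Theorem~\ref{thm:linear} extends this bound to all subspaces. At short lengths $F_*$ can still be the better bound. For example, $(n,d,r,\delta)=(30,5,18,3)$ gives $F_*=18$ and $\Fl=20$.

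\begin{table}[htbp]
\centering
\caption{Upper bounds on $k$ and the optimum over large alphabets.}\label{tab:values}
\begin{tabular}{crrrr}
\toprule
$(n,d,r,\delta)$ & $F_*$~\cite{MS} & $\Fl$ & $\Fs$ (if $n\ge n_0$) & Optimum\\
\midrule
$(200,31,3,2)$ & $74$ & $66$ & $60$ & $60$\\
$(400,61,6,3)$ & $148$ & $132$ & $120$ & $120$\\
$(250,31,3,3)$ & $62$ & $35$ & $30$ & $30$\\
$(20,6,3,3)$ & $3$ & $2$ & -- & $2$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The Disjoint-Block Bound}
If $[n]$ is partitioned into $s$ recovery blocks of size $b$, the GKT bound~\cite[v2, Theorem~2.10]{GKT} states that
\[
 k\le n-2D-2t\bigl(s-\lceil D/r\rceil\bigr).
\]
The case $\delta=2$ is due to~\cite{GG}. When $n=sb$, we have $M=s-\lceil D/r\rceil$, so the right side is $\Fs$. Theorem~\ref{thm:main} thus dispenses with the partition and with the divisibility of $n$ once $n\ge n_0$.

\begin{remark}[Disjoint blocks of unequal sizes]\label{rem:disjoint}
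Disjoint blocks can be divided greedily into two families, each covering at most $(n+b)/2$ coordinates. If $\Delta<(1-\alpha)/2$, then $Mb/n$ tends to a limit greater than $1/2$, so Lemma~\ref{lem:separable} applies for large $n$. Larger $\Delta$ is handled by lowering $d$. Every sequence of codes with disjoint blocks therefore satisfies
\begin{equation}\label{eq:disjoint}
 R\le(\beta-2\kappa\Delta)^+=\kappa(1-2\Delta-\alpha)^+ .
\end{equation}
\end{remark}

\section{Constructions}\label{sec:constructions}
Both constructions start from local checks and add generic global checks, an approach used for random qLRCs in~\cite{GG}. They are existence results over large alphabets. The following lemma counts the global checks that are needed.

\begin{lemma}[Completion of local checks]\label{lem:completion}
Let $L$ define a stabilizer code over $\mathbb F_\ell$, and let $\mathcal V$ be a nonempty family of fewer than $\ell$ coordinate sets. Suppose that an integer $k'\ge1$ satisfies $k'\le\Lambda_L(V)$ for all $V\in\mathcal V$. Then the code has a stabilizer subcode of dimension $\ell^{k'}$ for which every $V\in\mathcal V$ is correctable.
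\end{lemma}
\begin{proof}
Call the left side of~\eqref{eq:defect} the defect of $V$. All defects lie between $0$ and $k_L-k'$. Suppose that $k_L>k'$. If $V$ has positive defect, then $L^\perp[V]\not\subseteq L$, so the vectors of $L^\perp$ orthogonal to $L^\perp[V]$ form a proper subspace containing $L$. Fewer than $\ell$ proper subspaces cannot cover $L^\perp$. Choose a vector of $L^\perp\setminus L$ outside all of them and adjoin it to $L$. The enlarged space is self-orthogonal, every positive defect decreases, and no defect increases. After $k_L-k'$ such steps, all defects vanish.
\end{proof}

A subcode inherits all local recovery channels. For the local checks we use generalized Reed--Solomon (GRS) codes. Given distinct field elements $x_v$ indexed by a set $A$, let $w_v=\prod_{u\in A\setminus\{v\}}(x_v-x_u)^{-1}$. Lagrange interpolation gives
\begin{equation}\label{eq:lagrange}
 \sum_{v\in A}w_v\pi(x_v)=0\qquad\text{for every polynomial $\pi$ with }\deg\pi\le|A|-2 .
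\end{equation}
For $|A|=h>2t$, the $X$ checks $(\pi(x_v))_v$ and the $Z$ checks $(w_v\pi(x_v))_v$ with $\deg\pi<t$ therefore commute. They define the standard $[\![h,h-2t,t+1]\!]$ MDS code. Its stabilizer satisfies $\dim L[T]=2(|T|-h+t)^+$, so
\begin{equation}\label{eq:mds}
 \Lambda_L(V)=h-2t-2\min\{(|V|-t)^+,\,h-2t\}.
\end{equation}

\subsection{Codes Attaining the Bound}
\begin{theorem}[Exact maximum dimension]\label{thm:attain}
Let $r\ge\delta\ge2$, $d\ge\delta$, and $n=sb\ge n_0$. Write $d-1=zr+e$ with $0\le e<r$. Every $(r,\delta)$-qLRC of length $n$ and distance at least $d$ satisfies
\begin{equation}\label{eq:optimum}
 k\le(r-t)(s-2z)-2(e-t)^+ .
\end{equation}
For every prime power $q>\binom n{d-1}$, an $\mathbb F_q$-linear stabilizer code attains equality.
\end{theorem}
\begin{proof}
The right side of~\eqref{eq:optimum} is positive, because $n\ge n_0$ implies $s\ge4z+9$. If $e\ge t$, it equals $\Fs$, and Theorem~\ref{thm:main} applies. If $e<t$, then $z\ge1$, and we apply that theorem with $zr+1$ in place of $d$.

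For attainment, let $L$ be the stabilizer of the tensor product of $s$ MDS codes of length $b$. Let $|V|=D$, and suppose that exactly $j$ blocks meet $V$ in more than $t$ coordinates. By~\eqref{eq:mds},
\[
 \Lambda_L(V)\ge s(r-t)-2\min\{D-jt,\,j(r-t)\}.
\]
The minimum is at most $z(r-t)$ if $j\le z$, and at most $z(r-t)+e-t$ if $j\ge z+1$. Thus $\Lambda_L(V)$ is at least the right side of~\eqref{eq:optimum}. Apply Lemma~\ref{lem:completion} to the family of all $D$-subsets of $[n]$.
\end{proof}

Together with Corollary~\ref{cor:asymptotic}, this shows that the optimal asymptotic rate over unrestricted alphabets is exactly
\[
 R=(r-\delta+1)\left(\frac1{r+\delta-1}-\frac{2\Delta}{r}\right)
 \qquad\text{for }0\le\Delta\le\frac{\Delta_*}2 .
\]

\subsection{Overlapping Codes Exceeding the Disjoint-Block Bound}
We glue GRS checks along shared coordinate sets, following the idea of the overlapping family in~\cite{MS}. Two further ingredients are needed. The shared sets are arranged along an expander, and each shared coordinate carries one more active subsystem than a private coordinate. An erasure pattern that leaves many blocks nearly intact must then spare many of the shared coordinates.

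We use two facts about graphs. For every $g\ge3$, there are infinitely many simple $g$-regular bipartite graphs whose second largest eigenvalue is at most $2\sqrt{g-1}$~\cite{MSS}. If such a graph has $m$ vertices on each side, and a set of $\sigma m$ vertices on one side has $\nu m$ neighbors, then Tanner's bound~\cite{Tanner} gives
\begin{equation}\label{eq:tanner}
 \sigma\le\nu(\sigma+4/g).
\end{equation}

\begin{theorem}[An overlapping family]\label{thm:overlap}
Let $g\ge14$ be an integer, and suppose that $\alpha\le g^{-4}$. For infinitely many $n$ and every integer $D$ with
\[
 \Bigl(\frac12+\frac{10}g\Bigr)\alpha n<n-2D\le\frac n{g^3},
\]
there is an $(r,\delta)$-qLRC of length $n$ and distance at least $D+1$, over some alphabet, with
\begin{equation}\label{eq:overlap}
 k\ge n-2D-\Bigl(\frac12+\frac{10}g\Bigr)\alpha n .
\end{equation}
\end{theorem}
\begin{proof}
\emph{Coordinates and blocks.}
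Set
\[
 N=\left\lfloor\frac1{g^2\alpha}\right\rfloor\ge g^2,\qquad
 h=\left\lceil tN\Bigl(\frac12+\frac6g\Bigr)\right\rceil,\qquad p=b-gh .
\]
Since $1\le gt\le tN/g$ and $tN\le b/g^2$, we have
\begin{equation}\label{eq:h}
 tN\Bigl(\frac12+\frac5g\Bigr)+gt\le h\le tN\Bigl(\frac12+\frac7g\Bigr),\qquad
 2gt\le h\le\frac b{g^2},\qquad p\ge b\Bigl(1-\frac1g\Bigr).
\end{equation}
Take one of the graphs above. Assign a private set $B_i$ of $p$ coordinates to each left vertex $i$, and a shared set $O_j$ of $h$ coordinates to each right vertex $j$. These sets are pairwise disjoint, so $n=m(p+h)$. The block $\Gamma_i$ is the union of $B_i$ and the $g$ shared sets adjacent to $i$, and it has size $b$. Fix a prime $\ell>\binom nD\ge n$ and distinct nonzero elements $x_v\in\mathbb F_\ell$ for $v\in[n]$. Define the weights $w_v$ separately within each $B_i$ and each $O_j$.

\emph{Two local codes.}
For each right vertex $j$, label its neighbors $i$ by distinct integers $\lambda_{ij}\in\{0,\ldots,g-1\}$. For each $i$ and each polynomial $\pi$ with $\deg\pi<t$, take the $X$ check supported on $\Gamma_i$ with entries
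\[
 \pi(x_v)\quad(v\in B_i),\qquad x_v^{t\lambda_{ij}}\pi(x_v)\quad(v\in O_j\subseteq\Gamma_i).
\]
Multiplying each entry by $w_v$ gives the corresponding $Z$ check. Since $p\ge2t$ and $h\ge2gt$, equation~\eqref{eq:lagrange} shows that every private or shared set contributes zero to the inner product of an $X$ check and a $Z$ check. The checks thus define a stabilizer code $Q_1$ with label space $L_1$.

The $X$ checks of $\Gamma_i$ form a GRS code of dimension $t$ on $\Gamma_i$, and so do its $Z$ checks. Their syndromes therefore determine any Pauli error on $t$ known positions of $\Gamma_i$. To recover within $\Gamma_i$, replace the erased qudits by maximally mixed ones, measure these checks, and invert the resulting error.

Let $Q_2$, with label space $L_2$, consist of an $[\![h,h-2t,t+1]\!]_\ell$ MDS code on every shared set and the state $|0\rangle$ on every private coordinate. It also corrects $t$ erasures within each $\Gamma_i$. Regard $Q_1^{\otimes N}\otimes Q_2$ as a code of length $n$ over the alphabet $q=\ell^{N+1}$, by grouping the $N+1$ qudits at each coordinate. This is an $(r,\delta)$-qLRC with blocks $\Gamma_i$.

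\emph{Erasure patterns.}
Fix $V\subseteq[n]$ with $|V|=D$. Let $J$ be the set of left vertices $i$ such that $|V\cap B_i|<t$ and $|V\cap O_j|<gt$ for every neighbor $j$ of $i$. Write $|J|=\sigma m$, and let $J$ have $\nu m$ neighbors.

Consider a sum of $X$ checks, with polynomials $\pi_i$, that vanishes on $V$. If $|V\cap B_i|\ge t$, then $\pi_i=0$. If $|V\cap O_j|\ge gt$, then the polynomial $\sum_ix^{t\lambda_{ij}}\pi_i(x)$, of degree less than $gt$, is zero. Its summands involve disjoint sets of monomials, so $\pi_i=0$ for every neighbor $i$ of $j$. Thus $\pi_i=0$ for all $i\notin J$. The same holds for $Z$ checks. Hence $\dim L_1[V^c]\le2t|J|$, and
\[
 \Lambda_{L_1}(V)\ge n-2D-2t\sigma m .
\]
Private coordinates contribute zero to $\Lambda_{L_2}(V)$. By~\eqref{eq:mds}, a shared set contributes at least $h-2gt$ if it is adjacent to $J$, and at least $-h$ otherwise. Therefore
\[
 \Lambda_{L_2}(V)\ge2\nu m(h-gt)-hm .
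\]
Counting private coordinates outside $V$ gives $|J|(p-t)\le n-D$. Since $h+t\le2b/g^2$ and $p-t\ge b/2$,
\[
 \sigma\le\frac{p+h}{p-t}\cdot\frac{n-D}n
 \le\Bigl(1+\frac4{g^2}\Bigr)\frac{1+g^{-3}}2\le\frac12+\frac1g .
\]
Equations~\eqref{eq:tanner} and~\eqref{eq:h} now yield $tN\sigma\le\nu tN(\frac12+\frac5g)\le\nu(h-gt)$. Consequently,
\[
 N\Lambda_{L_1}(V)+\Lambda_{L_2}(V)\ge k':=N(n-2D)-hm .
\]

\emph{Completion.}
Using $1/(N+1)<g^2\alpha$, $m\le n/p$, and~\eqref{eq:h}, we obtain
\[
 n-2D-\frac{k'}{N+1}=\frac{n-2D+hm}{N+1}
 \le\frac{\alpha n}g+\frac{1/2+7/g}{1-1/g}\,\alpha n
 \le\Bigl(\frac12+\frac{10}g\Bigr)\alpha n .
\]
In particular, $k'$ is a positive integer. Apply Lemma~\ref{lem:completion} to $Q_1^{\otimes N}\otimes Q_2$ and the $\binom nD$ sets of qudits lying over the $D$-subsets of $[n]$. The resulting subcode has distance at least $D+1$ and $k=k'/(N+1)$, which proves~\eqref{eq:overlap}.
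\end{proof}

\begin{corollary}[The advantage of overlaps]\label{cor:overlap}
\textup{(i)} If $\alpha\le40^{-4}$ and $\frac34\alpha<1-2\Delta\le40^{-3}$, then $(r,\delta)$-qLRCs of relative distance $\Delta$ achieve asymptotic rate at least $1-2\Delta-\frac34\alpha$. This exceeds the rate of every sequence of such codes with disjoint blocks. In particular, $k\le\Fs$ does not hold at all lengths.

\textup{(ii)} Over unrestricted alphabets, the supremum of the asymptotic relative distances of nontrivial $(r,\delta)$-qLRCs is $\frac12-\frac\alpha4+O(\alpha^{5/4})$ as $\alpha\to0$.
\end{corollary}
\begin{proof}
For (i), take $g=40$ in Theorem~\ref{thm:overlap} and compare with~\eqref{eq:disjoint}. For (ii), take $g=\lfloor\alpha^{-1/4}\rfloor$, which gives the lower bound $\frac12-\frac\alpha4-\frac{5\alpha}g$. The upper bound $\Delta_*=\frac{1-\alpha}{2-\alpha}\le\frac12-\frac\alpha4$ is that of~\cite{GG,MS}, and it also follows from Theorem~\ref{thm:linear}.
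\end{proof}

By~\eqref{eq:disjoint}, codes of positive rate with disjoint blocks have $\Delta<\frac12-\frac\alpha2$. To first order in $\alpha$, overlaps therefore halve the loss in relative distance that locality causes at low rate.

\section{Conclusion}
Selecting two correctable sets jointly improves the general Singleton-like bound for $(r,\delta)$-qLRCs by an amount linear in the length at every relative distance below $\Delta_*$. For $n\ge n_0$, the disjoint-block bound holds for arbitrary subspaces and overlaps, and it gives the exact optimum over large alphabets when $b\mid n$. For small $\alpha$ and low rates, overlapping blocks are strictly better than disjoint ones.

We have not determined the optimal rate for $\Delta_*/2<\Delta<\Delta_*$, and we do not claim that $n_0$ is the smallest valid threshold. Locating the point at which overlaps begin to help, and attaining~\eqref{eq:optimum} for all parameters with explicit codes over small fields, remain open.

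\end{document}
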